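\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\ee}{\mathrm e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\pv}{p.v.}

\title[The curved simplex Hilbert transform]{A short proof of the bounds for the curved three-dimensional simplex Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the estimates of Durcik, Fraccaroli and Roos for the simplex Hilbert transform along $(t,t^2,t^3)$. Subtracting a dyadic average from each function reduces the operator to two dyadic twisted paraproducts and to errors controlled by square functions. The paraproducts are bounded by a martingale argument, and the smoothing inequality needed for the errors is proved directly.
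\end{abstract}

\maketitle

\section{Introduction}

For a triple $\bff=(f_1,f_2,f_3)$ of Schwartz functions on $\R^3$, let
\[
\mathcal T_3(\bff)(x)=\pv\int_\R\prod_{n=1}^3f_n(x+t^ne_n)\,\frac{dt}{t}.
\]
This is the three-dimensional simplex Hilbert transform along the moment curve.

\begin{thma}\label{thm:main}
Let $p_1,p_2,p_3\in(1,4)$ and $\frac1p=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\le1$. Then
\[
\|\mathcal T_3(\bff)\|_p\lesssim\prod_{n=1}^3\|f_n\|_{p_n}.
\]
\end{thma}

The hypotheses force $p<\frac43$ and $p_n>2$ for every $n$. For $p>1$ this is the main theorem of Durcik, Fraccaroli and Roos \cite{DFR}. Our purpose is to give a simpler proof, which quotes only classical results. The endpoint $p=1$ comes at no extra cost.

The planar analogue of Theorem \ref{thm:main} is due to Christ, Durcik and Roos \cite{CDR}. It contains Li's theorem \cite{Li} on the bilinear Hilbert transform along the parabola. The version with any number of functions of one variable was settled by Guo, Li and Zhan \cite{GLZ}. Bounds for the planar operator without curvature have been announced in \cite{OAI}; they play no role here.

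The proof in \cite{DFR} sorts the frequencies into four regimes by stationary phase. Two regimes are treated with shifted maximal functions and smoothing inequalities, the main one imported from Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. The other two lead to a twisted paraproduct with a general anisotropic Calder\'on--Zygmund kernel. This is estimated by a cone decomposition, superpositions of Gaussians, and a localized telescoping identity with boundary terms.

We also use smoothing and a twisted paraproduct, but we decompose in physical space, and much less general forms of both then suffice. Let $\E^{(n)}_l$ denote averaging in the variable $x_n$ over dyadic intervals of length $2^{-l}$. For $|t|\sim2^{-j}$ write
\begin{equation}\label{eq:split}
f_n(x+t^ne_n)=\E^{(n)}_{nj}f_n(x)+\big(f_n(x+t^ne_n)-\E^{(n)}_{nj}f_n(x)\big),
\end{equation}
and call the second term the \emph{fluctuation} of $f_n$. The proof has three parts.

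{\em 1. Reduction (\S\ref{sec:red}).} We multiply out \eqref{eq:split} and count fluctuations. The term with none vanishes. The terms with one are dyadic paraproducts, up to a square function error. The terms with two or three are absolutely summable over the scales. For these we interpolate a decaying $L^1$ bound with a cruder bound, as in \cite{CDR}, but the cruder bound now comes from H\"older's inequality and has no loss. Neither a stationary phase analysis nor shifted maximal functions are needed. A related separation of translated and untranslated factors appears in \cite{GLZ}.

{\em 2. Smoothing inequality (\S\ref{sec:smooth}).} One inequality gives the decay in all cases. It is a special case of the theory in \cite{KMPWW}, and a reader who grants that work, as \cite{DFR} does, may skip \S\ref{sec:smooth}. We include a complete proof because this case admits a short one.

{\em 3. Dyadic twisted paraproduct (\S\ref{sec:para}).} We refine dyadic boxes one coordinate at a time. Each increment of a cube form is then a covariance, and telescoping produces no lateral boundary terms. The key estimate becomes an induction of a few lines.

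\subsection{Smoothing inequality}
Let $S\subseteq\{1,2,3\}$ have $N\ge2$ elements. For functions $\bg=(g_n)_{n\in S}$ on $\R^S$ put
\[
A(\bg)(x)=\int_{1/2<|t|\le1}\prod_{n\in S}g_n(x+t^ne_n)\,\frac{dt}t .
\]
Write $\tau_vg(x)=g(x+v)$, and let $\bg^{n,u}$ be the tuple obtained from $\bg$ by replacing $g_n$ with $g_n-\tau_{ue_n}g_n$.

\begin{thma}\label{thm:smooth}
There is $\delta>0$ such that, for every unit cube $Q\subset\R^S$, every $n\in S$ and $|u|\le1$,
\[
\|A(\bg^{n,u})\|_{L^1(Q)}\lesssim|u|^\delta\prod_{m\in S}\|g_m\|_{L^N(5Q)}.
\]
\end{thma}

To deduce this from \cite[Thm.~6.1]{KMPWW}, one splits $g_n-\tau_{ue_n}g_n$ at frequency $|u|^{-1/2}$. The scheme of our direct proof is not new. It combines PET induction \cite{Berg,CFH} with the degree lowering method of Peluse \cite{Pel} and Peluse--Prendiville \cite{PP}, and trades functions for polynomial modulations as in \cite{KMPW,KMPWW}. Most of the bookkeeping disappears when one works on a torus (compare \cite{Hong,ZF}) and carries a supremum over the modulations through the induction.

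\subsection{Dyadic twisted paraproduct}
For $n\in\{1,2,3\}$ and integers $a<b$ let
\[
\Pi_n(\bg)=\sum_{a\le j<b}\big(\E^{(n)}_{n(j+1)}g_n-\E^{(n)}_{nj}g_n\big)\prod_{m\ne n}\E^{(m)}_{mj}g_m .
\]

\begin{thma}\label{thm:para}
Let $p_1,p_2,p_3\in(1,4)$ and $\frac1p=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}$. Then, uniformly in $a$ and $b$,
\[
\|\Pi_n(\bg)\|_p\lesssim\prod_{m=1}^3\|g_m\|_{p_m}.
\]
\end{thma}

The method of alternating telescoping with the Cauchy--Schwarz inequality is due to Kova\v c \cite{Kov}. So is the idea of passing between dyadic and continuous paraproducts with the square function of Jones, Seeger and Wright \cite{JSW}. Stip\v ci\'c \cite{Sti} proved sparse bounds for general dyadic forms of this kind. Stopping each function along its own fibers is Bernicot's idea \cite{Ber}.

\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$. The constants $C,c>0$ may depend on the Lebesgue exponents and may change from line to line. We put $\ee(y)=e^{2\pi iy}$ and $\T=\R/\Z$, and write $\langle g\rangle_Q$ for the average of $g$ over $Q$.

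On the line, $\E_l$ is averaging over dyadic intervals of length $2^{-l}$, and $\D_l=\E_{l+1}-\E_l$. A one-dimensional operator applied to $f_n$ or $g_n$ always acts in the variable $x_n$. We use freely the multilinear Riesz--Thorin theorem and the $L^q$ boundedness, for $1<q<\infty$, of the Hilbert transform, the Hardy--Littlewood maximal operator $M$, martingale maximal functions, and the square function $(\sum_l|\D_lf|^2)^{1/2}$.

\section{Reduction}\label{sec:red}

Here we deduce Theorem \ref{thm:main} from Theorems \ref{thm:smooth} and \ref{thm:para}.

\subsection{Square functions}
For a function $f$ on $\R$ put
\[
Y_lf(x,s)=f(x+s)-\E_lf(x),\qquad Y_l^kf=Y_l\D_{l+k}f .
\]
Then $Y_lf=\sum_{k\in\Z}Y_l^kf$. With $F=\D_{l+k}f$ we have
\begin{equation}\label{eq:Y}
Y_l^kf(x,s)=\begin{cases}F(x+s),&k\ge0,\\ F(x+s)-F(x),&k<0.\end{cases}
\end{equation}
If $g$ is the restriction of $\D_lf$ to the right halves of the dyadic intervals of length $2^{-l}$, then
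\begin{equation}\label{eq:haar}
\D_lf=g-\tau_ug,\qquad u=2^{-l-1},\qquad|g|\le|\D_lf|.
\end{equation}

Let $Hf(x)=\pv\int f(x+s)\frac{ds}s$, and let $H_lf$ be the same integral over $|s|>2^{-l}$. Comparing Fourier multipliers gives the classical formula
\begin{equation}\label{eq:Hl}
H_lf(x)=\int_\R Hf(x+2^{-l}s)\phi(s)\,ds,
\end{equation}
where
\[
\phi(s)=\frac1{\pi^2s}\log\Big|\frac{1+s}{1-s}\Big|,\qquad
\widehat\phi(\xi)=\frac2\pi\int_{2\pi|\xi|}^\infty\frac{\sin y}y\,dy .
\]
Thus $\phi$ is an even probability density, $\phi\gtrsim1$ on $[-1,1]$, and $|\widehat\phi(\xi)|\lesssim|\xi|^{-1}$. Moreover $\phi$ has only logarithmic singularities and is $O(s^{-2})$ at infinity. Hence $M_\phi h(x)=\sup_l\int|h(x+2^{-l}s)|\phi(s)\,ds$ is dominated by $(M|h|^r)^{1/r}$ for each $r>1$, and $M_\phi$ is bounded on $L^q$ for $1<q\le\infty$. Define
\[
G_r^kf(x)=\Big(\sum_{l\in\Z}\int_\R|Y_l^kf(x,2^{-l}s)|^r\phi(s)\,ds\Big)^{1/r}.
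\]

\begin{lemma}\label{lem:G}
Let $2\le r\le q<\infty$. Then $\|G_r^kf\|_q\lesssim\|f\|_q$ uniformly in $k$. For $k<0$ also $\|G_r^kf\|_r\lesssim2^{k/(2r)}\|f\|_r$.
\end{lemma}

\begin{proof}
Let $F_l=\D_{l+k}f$. If $h\ge0$ has norm one in $L^{(q/r)'}$, then by \eqref{eq:Y} and $r\ge2$,
\[
\int(G_r^kf)^rh\lesssim\int\sum_l|F_l|^r(M_\phi h+h)\lesssim\Big\|\Big(\sum_l|F_l|^2\Big)^{1/2}\Big\|_q^r\lesssim\|f\|_q^r .
\]
This is the first claim. Since $F_l$ is constant on dyadic intervals of length $2^{-l-k-1}$,
\[
\|\tau_{2^{-l}s}F_l-F_l\|_r^r\lesssim\min(1,2^k|s|)\|F_l\|_r^r\le(2^k|s|)^{1/2}\|F_l\|_r^r .
\]
The second claim follows from $\int|s|^{1/2}\phi(s)\,ds<\infty$ and $\sum_l\|F_l\|_r^r\lesssim\|f\|_r^r$.
\end{proof}

The next lemma is a variant of the square function estimate in \cite{JSW}.

\begin{lemma}\label{lem:U}
Let $U_l=H_l-\E_lH$ and $2\le q<\infty$. Then $\|(\sum_l|U_lf|^2)^{1/2}\|_q\lesssim\|f\|_q$.
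\end{lemma}

\begin{proof}
Let $g=Hf$. By \eqref{eq:Hl}, $U_lf=\sum_kU_l^kg$, where
\[
U_l^kg(x)=\int Y_l^kg(x,2^{-l}s)\phi(s)\,ds .
\]
We have $(\sum_l|U_l^kg|^2)^{1/2}\le G_2^kg$. So $g\mapsto(U_l^kg)_l$ maps $L^q$ to $L^q(\ell^2)$ uniformly in $k$, for every $q\in[2,\infty)$. For $q=2$ and $k<0$ its norm is $O(2^{k/4})$. For $k\ge0$, \eqref{eq:haar} and Plancherel's theorem give
\[
\|U_l^kg\|_2\le\sup_\xi\big|\widehat\phi(\xi)\big(1-\ee(2^{-k-1}\xi)\big)\big|\,\|\D_{l+k}g\|_2\lesssim2^{-k}\|\D_{l+k}g\|_2 .
\]
By interpolation the norm is $O(2^{-c|k|})$ for every $q\in[2,\infty)$, and we sum in $k$.
\end{proof}

\subsection{Two or three fluctuations}
Let $I_j=\{2^{-j-1}<|t|\le2^{-j}\}$. For $S\subseteq\{1,2,3\}$ put
\[
T_{S,j}(x)=\int_{I_j}\prod_{n\in S}Y_{nj}f_n(x,t^n)\,\frac{dt}t .
\]

\begin{prop}\label{prop:rem}
Let $|S|=N\ge2$, $2<p_n<\infty$ and $\frac1{p_S}=\sum_{n\in S}\frac1{p_n}\le1$. Then
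\[
\Big\|\sum_{j\in\Z}|T_{S,j}|\Big\|_{p_S}\lesssim\prod_{n\in S}\|f_n\|_{p_n}.
\]
\end{prop}

\begin{proof}
A variable outside $S$ is only a parameter. By H\"older's inequality in that variable, we may work on $\R^S$. For $k\in\Z^S$ define $T_j^k$ like $T_{S,j}$, with $Y_{nj}^{k_n}$ in place of $Y_{nj}$. Then $T_{S,j}=\sum_kT_j^k$. Put $T^k=\sum_j|T_j^k|$ and $|k|=\max_n|k_n|$.

\emph{A uniform bound.} The substitution $t^n=2^{-nj}s$ carries the measure $dt/|t|$ on $I_j$ to a measure dominated by $C\phi(s)\,ds$. So H\"older's inequality in $(j,t)$ gives
\begin{equation}\label{eq:holder}
T^k\lesssim\prod_{n\in S}G_{r_n}^{k_n}f_n\qquad\text{whenever }\sum_{n\in S}\frac1{r_n}=1 .
\end{equation}
Suppose that $2\le q_n<\infty$ and $\frac1q=\sum_{n\in S}\frac1{q_n}\le1$. Since $N\ge2$, we can choose $r_n\in[2,q_n]$ with $\sum_{n\in S}\frac1{r_n}=1$. Lemma \ref{lem:G} then yields
\begin{equation}\label{eq:unif}
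\|T^k\|_q\lesssim\prod_{n\in S}\|f_n\|_{q_n}.
\end{equation}

\emph{A decaying bound.} We claim that
\begin{equation}\label{eq:decay}
\|T^k\|_1\lesssim2^{-c|k|}\prod_{m\in S}\|f_m\|_N .
\end{equation}
Choose $n$ with $|k_n|=|k|$. If $k_n<0$, the claim follows from \eqref{eq:holder} with all exponents equal to $N$, and Lemma \ref{lem:G}.

Let $k_n\ge0$. Consider first $j=0$, put $F_m=\D_{k_m}f_m$, and fix a dyadic unit cube $Q$. By \eqref{eq:Y} and \eqref{eq:haar}, on $Q$ we have $T_0^k=A(\bg^{n,u})$, where $u=2^{-k_n-1}$, $|g_n|\le|F_n|$, and the other functions are as follows. If $k_m\ge0$, then $g_m=F_m$. If $k_m<0$, then $F_m$ does not depend on $x_m$ while $x_m$ stays in the $m$th side of $Q$. We extend it from there to a function $\widetilde F_m$ independent of $x_m$, and take $g_m=F_m-\widetilde F_m$.

In every case $\|g_m\|_{L^N(5Q)}\lesssim\|F_m\|_{L^N(5Q)}$. Apply Theorem \ref{thm:smooth} and sum over $Q$ by H\"older's inequality. This proves
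\[
\|T_j^k\|_1\lesssim2^{-\delta|k|}\prod_{m\in S}\|\D_{mj+k_m}f_m\|_N
\]
for $j=0$, and the dilation $x_m\mapsto2^{-mj}x_m$ gives it for all $j$. Since $\sum_l\|\D_lf\|_N^N\lesssim\|f\|_N^N$, H\"older's inequality in $j$ gives \eqref{eq:decay}.

\emph{Interpolation.} For small $\theta>0$, the exponents defined by $\frac1{p_n}=\frac\theta N+\frac{1-\theta}{q_n}$ are allowed in \eqref{eq:unif}. Linearize $T^k$ as $\sum_j\varepsilon_j(x)T_j^k(x)$ with $|\varepsilon_j|=1$, and interpolate between \eqref{eq:unif} and \eqref{eq:decay}. We get $\|T^k\|_{p_S}\lesssim2^{-c\theta|k|}\prod_{n\in S}\|f_n\|_{p_n}$, which is summable in $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Fatou's lemma it suffices to bound the integral over $2^{-b}<|t|\le2^{-a}$, uniformly in the integers $a<b$. Put $X_{m,j}=\E_{mj}f_m$. By \eqref{eq:split} this integral equals
\[
\sum_{S\subseteq\{1,2,3\}}\ \sum_{a\le j<b}T_{S,j}\prod_{m\notin S}X_{m,j}.
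\]
The terms with $|S|\ge2$ are bounded by Proposition \ref{prop:rem}, the dyadic maximal theorem and H\"older's inequality. The terms with $S=\emptyset$ and $S=\{2\}$ vanish, since their integrands are odd in $t$.

Let $S=\{n\}$ with $n\in\{1,3\}$, and put $Z_j=\prod_{m\ne n}X_{m,j}$. Since $\int_{I_j}dt/t=0$, the substitution $s=t^n$ gives $nT_{S,j}=H_{n(j+1)}f_n-H_{nj}f_n$. Now insert $H_l=\E_lH+U_l$. The first summand contributes $\Pi_n$, with $Hf_n$ in place of $f_n$, and Theorem \ref{thm:para} applies. The second contributes $\sum_{a\le j<b}(U_{n(j+1)}f_n-U_{nj}f_n)Z_j$. After summation by parts, this is at most
\[
\Big(\sum_l|U_lf_n|^2\Big)^{1/2}\bigg(2\sup_j|Z_j|+\Big(\sum_j|Z_{j+1}-Z_j|^2\Big)^{1/2}\bigg)
\]
in absolute value. The first factor is bounded in $L^{p_n}$ by Lemma \ref{lem:U}. By the product rule for differences, the second is dominated by
\[
\prod_{m\ne n}\bigg(\sup_l|\E_lf_m|+\Big(\sum_l|\D_lf_m|^2\Big)^{1/2}\bigg).
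\]
H\"older's inequality completes the proof. \qed

\section{Smoothing inequality}\label{sec:smooth}

We identify $\R^S$ with $\R^N$ and let $\alpha_1<\dots<\alpha_N$ be the elements of $S$. Until \S\ref{sec:transfer}, all functions on $\T^N$ are measurable and bounded by one in absolute value, and $J\subset[-1,1]$ is an interval of length at most $\frac12$. Constants do not depend on $J$.

Fix a direction $e_m$, and let $x'$ denote the variables other than $x_m$. Put $\Delta_hg=\tau_{he_m}g\cdot\overline g$ for $h\in\R$, and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$ for $h\in\R^s$. The Gowers norms in this direction are given by
\[
\|g\|_{U^s}^{2^s}=\int_{\T^s}\int_{\T^N}\Delta_hg(x)\,dx\,dh,\qquad s\ge1 .
\]
They increase with $s$ and dominate $|\int g|$. If $\widehat g(x',\eta)$ denotes the Fourier coefficient in $x_m$, then
\[
\int_\T\|\Delta_hg\|_{U^s}^{2^s}\,dh=\|g\|_{U^{s+1}}^{2^{s+1}},\qquad
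\|g\|_{U^2}^4=\int\sum_{\eta\in\Z}|\widehat g(x',\eta)|^4\,dx' .
\]

\subsection{Control by a Gowers norm}

\begin{lemma}\label{lem:pet}
Let $0<\rho\le1$. Let $P_1,\dots,P_L\colon\R\to\R^N$ be nonconstant polynomials of degree at most three, with $P_1$ of largest degree. Assume that
\begin{itemize}
\item[$(*)$] each of $P_1,P_1-P_2,\dots,P_1-P_L$ is nonconstant, and its leading coefficient is a multiple of $e_m$ of length at least $\rho$.
\end{itemize}
Let $\Phi(x,t)$ be a real polynomial in $t$ of degree at most $r\le3$, with measurable coefficients. Then
\[
\Lambda:=\int_{\T^N}\Big|\int_J\ee(\Phi(x,t))\prod_{i=1}^Lg_i(x+P_i(t))\,dt\Big|\,dx\le C\rho^{-C}\|g_1\|_{U^s}^c,
\]
where $s,c,C$ depend only on $L$.
\end{lemma}

\begin{proof}
Let $w_k$ be the number of distinct leading coefficients among the $P_i$ of degree $k$. We induct on the \emph{type} $(r,w_3,w_2,w_1)$ in lexicographic order, proving the claim for all $L$ at each type. A given $L$ allows only finitely many types, so the constants can be taken to depend on $L$ alone.

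By the Cauchy--Schwarz inequality, $\Lambda^2\le\int_{-1}^1|\Lambda_h|\,dh$, where
\[
\Lambda_h=\int_{\T^N}\int_{J\cap(J-h)}\ee\big(\Phi(x,t+h)-\Phi(x,t)\big)\prod_ig_i(x+P_i(t+h))\overline{g_i(x+P_i(t))}\,dt\,dx .
\]
If $r\ge1$, put $P_*=0$. If $r=0$, there is no phase in $\Lambda_h$. In that case let $P_*$ be one of the $P_i$ of least degree, chosen if possible with leading term different from that of $P_1$. Substitute $x\mapsto x-P_*(t)$, move the absolute value inside the $x$ integral, and discard the factors that do not depend on $t$. This bounds $|\Lambda_h|$ by an expression of the same form as $\Lambda$. Its polynomials are the nonconstant ones among
\[
P_i(t+h)-P_*(t),\qquad P_i(t)-P_*(t)\qquad(1\le i\le L).
\]
The type has decreased. Indeed, if $r\ge1$ then $r$ drops. If $r=0$, then $w_k$ is unchanged for $k>\deg P_*$ and drops by one for $k=\deg P_*$.

It remains to select the first polynomial and check the hypotheses. Let $at^de_m$ be the leading term of $P_1$.

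Suppose that $d\ge2$. We put $P_1(t+h)-P_*(t)$ first, with the function $g_1$. The polynomials to be checked in $(*)$ are among
\[
P_1(t+h),\qquad(P_1-P_i)(t+h)\quad(i\ge2),\qquad P_1(t+h)-P_i(t)\quad(i\ge1).
\]
The first two kinds keep their old leading coefficients. So does the third when $P_1-P_i$ has degree $d$. Otherwise the third has degree at most $d-1$, and its coefficient of $t^{d-1}$ is $(dah+b_i)e_m$ for some real $b_i$ independent of $h$. Given $0<\varepsilon\le1$, we have $|dah+b_i|\ge\varepsilon\rho$ for all these $i$, unless $h$ lies in a set of measure at most $L\varepsilon$. Outside this set, $(*)$ holds with $\varepsilon\rho$ in place of $\rho$.

The new first polynomial also has the largest degree. It has degree $d$ unless $P_*$ has the same leading term as $P_1$. In that event all the $P_i$ have this leading term, all the new polynomials have degree at most $d-1$, and the first has degree $d-1$. By induction,
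\[
\Lambda^2\le L\varepsilon+C(\varepsilon\rho)^{-C}\|g_1\|_{U^s}^c .
\]
Taking $\varepsilon$ to be a small power of $\|g_1\|_{U^s}$ gives the claim.

Suppose that $d=1$. We merge the two copies of $g_1$ into the function $\Delta_{ah}g_1$, with the polynomial $P_1-P_*$. If $r=0$ and $L=1$, then $|\Lambda_h|\le|\int\Delta_{ah}g_1|$, and this starts the induction. Otherwise $(*)$ persists with the same $\rho$, since it involves only slopes. In both cases $|\Lambda_h|\le C\rho^{-C}\|\Delta_{ah}g_1\|_{U^s}^c$. The claim follows from H\"older's inequality and
\[
\int_{-1}^1\|\Delta_{ah}g_1\|_{U^s}^{2^s}\,dh\le(2+\rho^{-1})\|g_1\|_{U^{s+1}}^{2^{s+1}}.\qedhere
\]
\end{proof}

\subsection{Degree lowering}
The next lemma concerns functions on $\T$. We use the box inequality, which results from $s$ applications of the Cauchy--Schwarz inequality: if $|b_i|\le1$ and $b_i$ does not depend on $h_i$, then
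\begin{equation}\label{eq:box}
\Big|\int_{\T^s}\Psi(h)\prod_{i=1}^sb_i(h)\,dh\Big|^{2^s}\le\iint\prod_{\omega\in\{0,1\}^s}\mathcal C^{s-|\omega|}\Psi(h^\omega)\,dh^0dh^1 .
\end{equation}
Here $\mathcal C$ is complex conjugation and $h^\omega=(h_1^{\omega_1},\dots,h_s^{\omega_s})$.

\begin{lemma}\label{lem:lower}
Let $G=\int F_z\,d\mu(z)$, where $|F_z|\le1$ on $\T$ and $\mu$ is a positive measure of mass at most one. For $s\ge1$ and $\lambda\ge1$,
\[
\|G\|_{U^{s+2}}^{4^{s+1}}\le\int_{\T^s}\sup_{|\eta|\ge\lambda}\Big|\int\widehat{\Delta_hF_z}(\eta)\,d\mu(z)\Big|\,dh+3\lambda\|G\|_{U^{s+1}} .
\]
\end{lemma}

\begin{proof}
Choose a measurable $\zeta\colon\T^s\to\Z$ maximizing the modulus of $\beta(h)=\widehat{\Delta_hG}(\zeta(h))$. Then
\[
\|G\|_{U^{s+2}}^{2^{s+2}}\le\int|\beta(h)|^2dh=\iint\overline{\beta(h)}\,\ee(-\zeta(h)y)\,\Delta_hG(y)\,dh\,dy .
\]
Every factor of $\Delta_hG(y)$ other than $G(y+h_1+\dots+h_s)$ is independent of some $h_i$. Expand that one factor as an integral in $z$, apply \eqref{eq:box} for each $(y,z)$, and use H\"older's inequality in $(y,z)$. With $\psi(h^0,h^1)=\sum_\omega(-1)^{s-|\omega|}\zeta(h^\omega)$, we obtain
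\[
\|G\|_{U^{s+2}}^{4^{s+1}}\le\iint|\beta(h^1)|\,\Big|\int\widehat{\Delta_{h^1-h^0}F_z}\big(\psi(h^0,h^1)\big)\,d\mu(z)\Big|\,dh^0dh^1 .
\]
The region $|\psi|\ge\lambda$ contributes at most the first term of the lemma.

Now fix $h^0$ and one of the at most $3\lambda$ integers $k$ with $|k|<\lambda$. Where $\psi(h^0,h)=k$, we have $\zeta(h)=\zeta'(h)$ for the function
\[
\zeta'(h)=k+\zeta(h)-\psi(h^0,h).
\]
This is a sum of integer-valued functions, each independent of some $h_i$. Applying \eqref{eq:box} for each $(y,v)$,
\begin{align*}
\int|\widehat{\Delta_hG}(\zeta'(h))|^2dh&=\iiint\Delta_h\Delta_vG(y)\,\ee(-\zeta'(h)v)\,dh\,dy\,dv\\
&\le\int\|\Delta_vG\|_{U^s}\,dv\le\|G\|_{U^{s+1}}^2 .
\end{align*}
So $|\beta|$ has integral at most $\|G\|_{U^{s+1}}$ over $\{h:\psi(h^0,h)=k\}$. Summing in $k$ gives the second term.
\end{proof}

\subsection{Bounded functions on the torus}
For $0\le m\le N$ and $\xi=(\xi_{m+1},\dots,\xi_N)\in\R^{N-m}$ let
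\[
W_m(\bg;\xi)(x)=\int_J\prod_{n\le m}g_n(x+t^{\alpha_n}e_n)\,\ee\Big(\sum_{n>m}\xi_nt^{\alpha_n}\Big)dt .
\]

\begin{prop}\label{prop:torus}
There is $c>0$ such that, for $\lambda\ge1$ and $|u|\le1$,
\begin{align}
\Big\|\sup_{|\xi|\ge\lambda}|W_m(\bg;\xi)|\Big\|_{L^1(\T^N)}&\lesssim\lambda^{-c}&&(m<N),\label{eq:a}\\
\Big\|\sup_\xi|W_m(\bg^{n,u};\xi)|\Big\|_{L^1(\T^N)}&\lesssim|u|^c&&(1\le n\le m).\label{eq:b}
\end{align}
\end{prop}

\begin{proof}
We induct on $m$. For $m=0$, \eqref{eq:a} is van der Corput's estimate $|W_0|\lesssim|\xi|^{-1/3}$ for cubic phases; see \cite{SW}. Let $m\ge1$ and assume the proposition for $m-1$.

\emph{Proof of \eqref{eq:b} for $n=m$.} Linearize the supremum by a measurable function $\xi(x)$ and dualize with a function $g_0$. Define $F_t$ by
\begin{equation}\label{eq:adm}
F_t(x+t^{\alpha_m}e_m)=g_0(x)\prod_{n<m}g_n(x+t^{\alpha_n}e_n)\,\ee\Big(\sum_{n>m}\xi_n(x)t^{\alpha_n}\Big),
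\end{equation}
and put $D=\int_JF_t\,dt$. Then $\int g_0(x)W_m(\bg;\xi(x))(x)\,dx=\int g_mD$. It therefore suffices to prove $\|G\|_2\lesssim|u|^c$ for $G=D-\tau_{ue_m}D$.

Lemma \ref{lem:pet}, with $P_1=t^{\alpha_m}e_m$ and $\rho=1$, gives $|\int gD|\lesssim\|g\|_{U^s}^c$ for some fixed $s\ge2$ and all $|g|\le1$. Since $|G|\le1$, we may take $g=\overline G$ and $g=\tau_{-ue_m}\overline G$. This gives $\|G\|_2^2\lesssim\|G\|_{U^s}^c$, so it remains to bound the Gowers norms of $G$.

Call a family $(F_t)$ \emph{admissible} if it has the form \eqref{eq:adm} for some $g_0,\dots,g_{m-1}$ and some measurable $\xi$. Products, conjugates and translates of admissible families are admissible. For such a family, a shift in $x_m$ shows that
\[
\int_J\widehat{F_t}(x',\eta)\,dt=\int_\T g_0(x)\,\ee(-\eta x_m)\,W_{m-1}(\bg;-\eta,\xi(x))(x)\,dx_m .
\]
By \eqref{eq:a} for $m-1$, every admissible family thus satisfies
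\begin{equation}\label{eq:minor}
\int\sup_{|\eta|\ge\lambda}\Big|\int_J\widehat{F_t}(x',\eta)\,dt\Big|\,dx'\lesssim\lambda^{-c}.
\end{equation}
Since $\widehat G=(1-\ee(u\eta))\widehat D$, it follows that
\[
\|G\|_{U^2}^4\le\int\sup_\eta|\widehat G(x',\eta)|\,dx'\lesssim\lambda^{-c}+\lambda|u| .
\]
Next, $G$ is the sum of the integrals over $J$ of the admissible families $F_t$ and $-\tau_{ue_m}F_t$. Apply Lemma \ref{lem:lower} on each line $x'=\text{const}$, with $\mu$ the Lebesgue measure on two copies of $J$, and integrate in $x'$. The operator $\Delta_h$ preserves admissibility, so \eqref{eq:minor} and Jensen's inequality give
\[
\|G\|_{U^{s+2}}^{4^{s+1}}\lesssim\lambda^{-c}+\lambda\|G\|_{U^{s+1}}\qquad(s\ge1).
\]
Choosing $\lambda$ to be a small negative power of $|u|$ at each step, we obtain $\|G\|_{U^s}\lesssim_s|u|^{c_s}$ with $c_s>0$, for $s=2,3,\dots$ in turn. This proves \eqref{eq:b} for $n=m$.

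\emph{The remaining estimates.} Let $\kappa_K$ be the Fej\'er kernel with frequencies $|\eta|<K$. Write $g_m$ as its Fej\'er mean in $x_m$ plus the remainder, and expand the mean in its Fourier series. This gives
\[
W_m(\bg;\xi)=\sum_{|\eta|<K}c_\eta(x)W_{m-1}(\bg;\eta,\xi)+\int_{-1/2}^{1/2}W_m(\bg^{m,v};\xi)\,\kappa_K(v)\,dv,
\]
with $|c_\eta|\le1$. We may assume $c<1$. By the case just proved, the last term contributes $O(\int|v|^c\kappa_K(v)\,dv)=O(K^{-c})$, even with the supremum over $\xi$. By the induction hypothesis, the left side of \eqref{eq:a} is therefore $O(K\lambda^{-c}+K^{-c})$. Applying the same identity to $\bg^{n,u}$ with $n<m$ bounds the left side of \eqref{eq:b} by $O(K|u|^c+K^{-c})$. It remains to optimize in $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}\label{sec:transfer}
Only the values of the $g_m$ on $5Q$ matter. After the dilation $t\mapsto t/5$, $x_m\mapsto5^{-\alpha_m}x_m$, this cube fits into a unit cube, so we may regard the functions as periodic. For $\frac12<t\le1$ we have $\frac1t=1+\int_{1/2}^1\mathbf 1_{t<y}\,y^{-2}dy$, and similarly for negative $t$. So the weight $1/t$ is a superposition of indicator functions of intervals, and \eqref{eq:b} with $m=N$ gives
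\[
\|A(\bg^{n,u})\|_{L^1(Q)}\lesssim|u|^c\prod_m\|g_m\|_{L^\infty(5Q)}.
\]
The theorem follows by interpolation once we show, for $g_m\ge0$, that
\begin{equation}\label{eq:improve}
\int_{\R^N}\int_{1/2<|t|\le1}\prod_mg_m(x+t^{\alpha_m}e_m)\,dt\,dx\lesssim\prod_m\|g_m\|_{N-1/2}.
\end{equation}

Convolution with arc length on a compact smooth plane arc of nonvanishing curvature maps $L^{3/2}$ to $L^3$; see \cite{Lit}. Applied to the curve $(-t^{\alpha_1},t^{\alpha_2})$, this gives \eqref{eq:improve} for $N=2$.

For $N=3$, normalize $\|g_m\|_{5/2}=1$ and write $G_m=g_m(x+t^{\alpha_m}e_m)$. For $\{l,m,n\}=\{1,2,3\}$ put
\[
w_l(x_l)=\iint\big(g_m^{5/2}+g_n^{5/2}\big)\,dx_m\,dx_n,\qquad B_l=(G_mG_n)^{5/3}w_l(x_l)^{-1/3},
\]
with $B_l=0$ where $w_l=0$. Then $\int w_l=2$. The case $N=2$, applied to $g_m^{5/3}$ and $g_n^{5/3}$ on the plane where $x_l$ is fixed, gives $\iiint B_l\,dt\,dx_m\,dx_n\lesssim w_l(x_l)$. Thus $B_1$, $B_2$, $B_3$ and $w_1w_2w_3$ all have bounded integrals in $(x,t)$. Since
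\[
G_1G_2G_3=(B_1B_2B_3)^{3/10}(w_1w_2w_3)^{1/10}\quad\text{a.e.},
\]
H\"older's inequality proves \eqref{eq:improve}. \qed

\section{Dyadic twisted paraproduct}\label{sec:para}

Fix $n$, $a$ and $b$. We may assume that all functions are real. Let $\mathcal P_0$ be the partition of $\R^3$ into dyadic boxes with sides $2^{-a},2^{-2a},2^{-3a}$. We pass from the sides $2^{-j},2^{-2j},2^{-3j}$ to those of the next generation in three steps, refining one coordinate in each step and starting with the $n$th. This produces partitions $\mathcal P_0,\dots,\mathcal P_K$, where $K=3(b-a)$. From now on a \emph{box} is a member of one of them. Each box $Q\notin\mathcal P_K$ is cut in a single direction $\nu(Q)$ into at most eight congruent \emph{children}.

\subsection{Cube forms}
For a tuple $F=(F_\omega)_{\omega\in\{0,1\}^3}$ of bounded functions, define
\begin{gather*}
[F]_Q=\frac1{|Q|^2}\int_Q\int_Q\prod_\omega F_\omega(x_1^{\omega_1},x_2^{\omega_2},x_3^{\omega_3})\,dx^0dx^1,\\
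d_Q(F)=\sum_{Q'\text{ child of }Q}|Q'|\,[F]_{Q'}-|Q|\,[F]_Q .
\end{gather*}
Factors at opposite vertices depend on disjoint sets of variables. Applying H\"older's inequality to the four opposite pairs gives
\begin{equation}\label{eq:L4}
|[F]_Q|\le\prod_\omega\langle F_\omega^4\rangle_Q^{1/4}.
\end{equation}

Let $i=\nu(Q)$, and let $I$ and $I'$ be the $i$th sides of $Q$ and of a child $Q'$. For $\beta\in\{0,1\}$ let $v_\beta$ be the product of the four factors with $\omega_i=\beta$. We view $v_\beta$ as a function of $x_i^\beta\in I$, with values in the normalized $L^2$ space of the four variables $x_m^0,x_m^1$, $m\ne i$. Then $[F]_Q$ is the inner product $(\langle v_0\rangle_I,\langle v_1\rangle_I)$, and $d_Q(F)$ is a covariance:
\begin{equation}\label{eq:cov}
d_Q(F)=\sum_{Q'}|Q'|\,\big(\langle v_0\rangle_{I'}-\langle v_0\rangle_I,\ \langle v_1\rangle_{I'}-\langle v_1\rangle_I\big).
\end{equation}
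Say that $F$ is \emph{symmetric in direction $i$} if $F_\omega$ does not depend on $\omega_i$. In that case $v_0=v_1$, so $d_Q(F)\ge0$. For general $F$, let $F^{i,\beta}$ be the tuple, symmetric in direction $i$, that agrees with $F$ on the face $\omega_i=\beta$. By \eqref{eq:cov},
\begin{equation}\label{eq:cs}
2|d_Q(F)|\le d_Q(F^{i,0})+d_Q(F^{i,1}),\qquad i=\nu(Q).
\end{equation}

A \emph{tree} with root $R$ is a set $\mathcal T$ of boxes $Q\subseteq R$, $Q\notin\mathcal P_K$, that contains $R$ and the parent of each of its other members. Its \emph{leaves} are the children of its members that are not themselves in $\mathcal T$. The leaves partition $R$, and
\begin{equation}\label{eq:tel}
\sum_{Q\in\mathcal T}d_Q(F)=\sum_{Q\text{ leaf}}|Q|\,[F]_Q-|R|\,[F]_R .
\end{equation}

\begin{lemma}\label{lem:tree}
If $\langle F_\omega^4\rangle_Q\le1$ for every $\omega$ and every leaf $Q$, then
\[
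V(F):=\sum_{Q\in\mathcal T}|d_Q(F)|\lesssim|R| .
\]
\end{lemma}

\begin{proof}
The hypothesis also holds for $Q=R$, so \eqref{eq:tel} is at most $2|R|$ by \eqref{eq:L4}. Let $B$ be the set of directions in which $F$ is not symmetric. Only boxes with $\nu(Q)\in B$ can have $d_Q(F)<0$. Hence, by \eqref{eq:cs},
\[
V(F)\le2|R|+2\sum_{\substack{Q\in\mathcal T\\ \nu(Q)\in B}}|d_Q(F)|\le2|R|+\sum_{i\in B}\big(V(F^{i,0})+V(F^{i,1})\big).
\]
Each $F^{i,\beta}$ satisfies the hypothesis and is symmetric in all directions outside $B\setminus\{i\}$. The lemma follows by induction on $|B|$.
\end{proof}

\subsection{Stopping time}
Let $M_sg(x)$ be the maximum of $\langle|g|^s\rangle_Q^{1/s}$ over the boxes containing $x$. By Doob's inequality, $M_s$ is bounded on $L^q$ for $q>s$, uniformly in $a$ and $b$.

\begin{prop}\label{prop:sparse}
Let $s_n=2$, and $s_m=4$ for the other $m\in\{0,1,2,3\}$. For bounded, compactly supported $g_0,\dots,g_3$,
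\[
\Big|\int g_0\,\Pi_n(\bg)\Big|\lesssim\int\prod_{m=0}^3M_{s_m}g_m .
\]
\end{prop}

\begin{proof}
Let $F$ have $g_0$ at the origin, $g_m$ at the vertex $e_m$ for $m=1,2,3$, and the constant $1$ at the other four vertices. Then $|Q|[F]_Q=\int_Qg_0\prod_{m=1}^3g_{m,Q}$, where $g_{m,Q}$ is the average of $g_m$ in $x_m$ over the $m$th side of $Q$. Since each generation refines the $n$th coordinate first,
\[
\int g_0\,\Pi_n(\bg)=\sum_{\nu(Q)=n}d_Q(F).
\]

For a box $R\notin\mathcal P_K$, call \emph{stopping boxes} the maximal boxes $Q\subset R$ such that $\langle|g_m|^{s_m}\rangle_Q>8\langle|g_m|^{s_m}\rangle_R$ for some $m$. They cover at most half of $R$. Let $E_R$ be the rest of $R$. Let $\mathcal T_R$ be the tree of all boxes $Q\subseteq R$, $Q\notin\mathcal P_K$, that lie in no stopping box. Start with the boxes of $\mathcal P_0$ as roots, and repeat the construction in each stopping box not in $\mathcal P_K$. This partitions the boxes outside $\mathcal P_K$ into trees, and the sets $E_R$ are disjoint. Since $|R|\le2|E_R|$, it suffices to prove
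\begin{equation}\label{eq:local}
\sum_{\substack{Q\in\mathcal T_R\\ \nu(Q)=n}}|d_Q(F)|\lesssim|R|\prod_{m=0}^3\langle|g_m|^{s_m}\rangle_R^{1/s_m}.
\end{equation}

Both sides vanish if one of the averages does. Otherwise normalize so that $\langle|g_m|^{s_m}\rangle_R=1/64$ for all $m$. The parent of a leaf lies in the tree and has at most eight children, so $\langle|g_m|^{s_m}\rangle_Q\le1$ on every leaf $Q$.

Apply \eqref{eq:cs}. The tuple $F^{n,0}$ does not contain $g_n$, so it contributes $O(|R|)$ by Lemma \ref{lem:tree}. The tuple $F^{n,1}$ has $g_n$ at the origin and at $e_n$, and $1$ elsewhere. For this tuple, $v_1$ is constant when $\nu(Q)\ne n$, so $d_Q(F^{n,1})=0$ for these $Q$. Moreover
\[
0\le[F^{n,1}]_Q=\langle g_{n,Q}^2\rangle_Q\le\langle g_n^2\rangle_Q .
\]
By \eqref{eq:tel}, its contribution is at most $|R|$. This proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:para}}
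Take $q_m=4+\varepsilon$ for $m\in\{0,1,2,3\}\setminus\{n\}$, and define $q_n$ by $\sum_{m=0}^3\frac1{q_m}=1$. For small $\varepsilon>0$ the exponent $q_n$ is close to $4$. So $q_m>s_m$ for all $m$, and $q_m>p_m$ for $m=1,2,3$. With $q=q_0'$, Proposition \ref{prop:sparse}, duality and density give
\begin{equation}\label{eq:q}
\|\Pi_n(\bg)\|_q\lesssim\prod_{m=1}^3\|g_m\|_{q_m}.
\end{equation}

It remains to lower the exponents. Normalize $\|g_m\|_{p_m}=1$ and put $g_m^*=\sup_l\E^{(m)}_l|g_m|$. For $\lambda>0$ let $\lambda_m=\lambda^{p/p_m}$, so that $\lambda=\lambda_1\lambda_2\lambda_3$. On each line parallel to $e_m$, consider the maximal dyadic intervals on which the average of $|g_m|$ exceeds $\lambda_m$. Replace $g_m$ by its average on each of them, and call the result $\widetilde g_m$. Then
\[
|\widetilde g_m|\le2\min(g_m^*,\lambda_m)\quad\text{a.e.}
\]
A dyadic interval containing a point with $g_m^*\le\lambda_m$ contains every selected interval that it meets. At such a point, $\E^{(m)}_l\widetilde g_m=\E^{(m)}_lg_m$ for all $l$. Hence $\Pi_n(\bg)=\Pi_n(\widetilde\bg)$ outside the three sets $\{g_m^*>\lambda_m\}$.

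By Chebyshev's inequality, \eqref{eq:q}, and the arithmetic--geometric mean inequality with weights $q/q_m$,
\begin{align*}
|\{|\Pi_n(\bg)|>\lambda\}|&\lesssim\sum_{m=1}^3|\{g_m^*>\lambda_m\}|+\prod_{m=1}^3\|\widetilde g_m/\lambda_m\|_{q_m}^q\\
&\lesssim\sum_{m=1}^3\int\min(g_m^*/\lambda_m,1)^{q_m}\,dx .
\end{align*}
Since $q_m>p_m$, we have $\int_0^\infty\min(y/\lambda_m,1)^{q_m}\lambda^{p-1}d\lambda=Cy^{p_m}$ for $y\ge0$. Integrating against $\lambda^{p-1}d\lambda$ therefore gives
\[
\|\Pi_n(\bg)\|_p^p\lesssim\sum_{m=1}^3\|g_m^*\|_{p_m}^{p_m}\lesssim1 .
\]
This proves Theorem \ref{thm:para} and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
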